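\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\U}{\mathcal{U}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\ev}{\mathbf{ev}}
\newcommand{\BAut}{\mathrm{BAut}_1}
\newcommand{\pto}{\to_*}
\newcommand{\inv}{^{-1}}
\newcommand{\ct}{\mathbin{\raisebox{0.5ex}{$\centerdot$}}}
\newcommand{\comp}[2]{{#1}_{[#2]}}
\DeclarePairedDelimiter\Trunc{\lVert}{\rVert}
\DeclarePairedDelimiter\trunc{\lvert}{\rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introinf}{Corollary~\ref{cor:infinite}}
\theoremstyle{definition}
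\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Central types and families of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in homotopy type theory, of the theorem of Buchholtz, Christensen, Flaten and Rijke that a central type and its pointed self-maps have unique infinite deloopings.
The pointed maps between two deloopings of a central type are the sections of a family of sets over a simply connected type, so they can be read off from a single fibre.
This deloops maps and proves uniqueness at the same time.
The delooping is again central because the fibre of its evaluation map is a connected set.
No H-space structure on the delooping has to be constructed.
The explicit formulas for the delooping of a map and for the tensor product of banded types are recovered afterwards.
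\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the deloopings of central types, which were introduced in~\cite{BCFR}.
We work in homotopy type theory, with no truncation hypotheses and no classical principles.

For a pointed type $A$, write $\comp{(A \to A)}{\id}$ for the path component of the identity among the unpointed self-maps of $A$.
One calls $A$ \textbf{central} when evaluation at the base point,
\[ \ev_{\id} : \comp{(A \to A)}{\id} \longrightarrow A, \]
is an equivalence.
A \textbf{delooping} of $A$ is a pointed, connected type $C$ together with a pointed equivalence $\Omega C \simeq_* A$.
The natural candidate is the type $\BAut(A) :\equiv \sum_{X : \U} \Trunc{A \simeq X}_0$ of types \emph{banded} by $A$.
Our purpose is to give a simpler proof of the following two statements, which are the main results of that paper~\cite[Theorems~4.6 and~4.10, Corollary~4.20]{BCFR}.

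\begin{intromain}
Let $A$ be a central type and let $B :\equiv \BAut(A)$.
\begin{enumerate}
\item $B$ is a delooping of $A$, and the type of deloopings of $A$ is contractible.
\item Looping gives an equivalence $(B \pto B) \simeq (A \pto A)$, and both types are sets.
\item $B$ is central.
\end{enumerate}
\end{intromain}

\begin{introinf}
The type of infinite deloopings of a central type $A$ is contractible, and so is the type of infinite deloopings of any pointed map $A \pto A$.
\end{introinf}

The proof rests on two observations.
The first is that, for any pointed types $X$ and $Y$, the family
\[ E(x) :\equiv \sum_{y : Y} \big( (x = \pt) \to (y = \pt) \big) \qquad (x : X) \]
has $X \pto Y$ as its type of sections and $\Omega X \pto \Omega Y$ as its fibre over $\pt$.
In these terms, looping a map is evaluating a section at $\pt$.
It is therefore an equivalence when the base is simply connected and the fibre is a set.
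This gives (1) and (2).
The second is that, for a simply connected type $B$, the fibre of $\ev_{\id}$ is a \emph{connected} subtype of $B \pto B$.
So (3) follows at once from (2).

In~\cite{BCFR} the results come with two formulas: the delooping of $f : A \pto A$ sends a banded type $X$ to a certain component of $X \to A$, and the multiplication on $\BAut(A)$ is $X \otimes Y :\equiv (X^* = Y)$.
Our argument uses neither.
We derive both from it in Propositions~\ref{prop:Bf} and~\ref{prop:tensor}, so that the original statements are recovered in full.

\subsection*{Relation to other work}

The proof in~\cite{BCFR} uses a separate construction for each part of the theorem.
For (1), an arbitrary delooping is mapped to $\BAut(A)$ and the effect on loops is computed.
For (2), an inverse to $\Omega$ is written down and both composites are computed (Propositions~4.8 and~4.9 there).
For (3), duals and tensor products of banded types are defined, the tensor product is given a symmetry which is trivial at the base point, and this is used to build a coherent H-space structure, to which a centrality criterion for H-spaces is applied (Section~4.2 there).
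Here the first two constructions are replaced by Corollary~\ref{cor:loop-equiv}, and the third by Proposition~\ref{prop:criterion}.
From~\cite{BCFR} we keep the type $\BAut(A)$ with the computation of its loop space, the content of Proposition~\ref{prop:central-set}, the two formulas, and the transport computation in Proposition~\ref{prop:Bf}.
Everything we need from that paper is proved below.

The closest predecessor of our first observation is W\"arn's work on delooping maps~\cite[Section~3]{Warn}; see also the detailed account for groups in~\cite{CMO}.
For a fixed $f : \Omega X \pto \Omega Y$, W\"arn describes the type of deloopings of $f$ as the sections of a family.
Its elements are pairs $(y,h) : E(x)$, equipped with identifications of pointed maps which say that $h$ is equivariant with respect to $f$.
He then analyses these identifications.
His corollaries assume that $Y$ is truncated, but the calculation in the proof of~\cite[Corollary~10]{Warn} also yields our Corollary~\ref{cor:loop-equiv}, so we do not claim that statement as new.
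The simplification is to drop both $f$ and the equivariance data, after which no pointed homotopy has to be constructed or compared.
W\"arn also proves that deloopings exist uniquely under a weaker hypothesis than centrality~\cite[Theorem~2 and Lemma~3]{Warn}.
He iterates the construction for truncated types, and does not address (3).
We have not seen Proposition~\ref{prop:criterion} in the literature.

\subsection*{Outline}

Section~\ref{sec:maps} deloops maps, without reference to centrality.
Section~\ref{sec:central} compares centrality with the condition that pointed self-maps form a set.
Section~\ref{sec:bands} deduces the main theorem and then the two formulas.
Section~\ref{sec:examples} illustrates the role of simple connectivity.

\subsection*{Notation and conventions}

We use the type theory and notation of~\cite{HoTT}, so $p \ct q$ is the path $p$ followed by $q$.
We fix a univalent universe $\U$; Sections~\ref{sec:maps} and~\ref{sec:central} apply to types of any size.
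A pointed map $F : X \pto Y$ comes with a path $F_\pt : F(\pt) = \pt$, and $\Omega F$ sends $p$ to $F_\pt\inv \ct (\ap_F(p) \ct F_\pt)$.
For $c : \Trunc{T}_0$, the component $\comp{T}{c}$ is $\sum_{t : T} (\trunc{t}_0 = c)$.
We write $\ev_c : \comp{(A \to A)}{c} \to A$ for evaluation at $\pt$, and omit $\trunc{-}_0$ in subscripts.

A type is \textbf{simply connected} if it is connected and its path types are connected.
For a pointed type $X$, this means that $X$ and $\Omega X$ are connected.
We use the following elementary facts from~\cite[Chapter~7 and Corollary~8.8.2]{HoTT}.
\begin{itemize}
\item A proposition about the points of a pointed, connected type holds everywhere if it holds at $\pt$.
\item If $T$ is connected and $S$ is a set, the inclusion of constant maps $S \to (T \to S)$ is an equivalence.
\item A sum of connected types over a connected type is connected.
\item A pointed map $F$ between connected types is an equivalence if $\Omega F$ is.
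\end{itemize}
To stay within $\U$ we use, as~\cite{BCFR} does, the theorem that the image of a map from a small type to a locally small type is equivalent to a small type~\cite[Section~4]{Rijke}.

\section{Pointed maps as sections}\label{sec:maps}

We recall that a covering of a simply connected type is trivial, and apply this to the family $E$.

\begin{lem}\label{lem:cover}
Let $X$ be a pointed, simply connected type, and let $P$ be a type family over $X$ such that $P(\pt)$ is a set.
Then evaluation at $\pt$ is an equivalence $\prod_{x : X} P(x) \to P(\pt)$.
\end{lem}

\begin{proof}
Each $P(x)$ is a set, since $X$ is connected, and each type $x = \pt$ is connected.
So we have
\[ \prod_{x : X} P(x) \ \simeq\ \prod_{x : X} \big( (x = \pt) \to P(x) \big) \ \simeq\ P(\pt), \]
first by taking constant maps and then by path induction.
The composite is evaluation at $\pt$.
\end{proof}

\begin{prop}\label{prop:sections}
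Let $X$ and $Y$ be pointed types, and let $E(x) :\equiv \sum_{y : Y} \big( (x = \pt) \to (y = \pt) \big)$ for $x : X$.
The maps
\[ u(F)(x) :\equiv \big( F(x),\ p \mapsto \ap_F(p) \ct F_\pt \big) \qquad \text{and} \qquad v(f) :\equiv (\pt, f) \]
are equivalences, and they make the following square commute:
\[ \begin{tikzcd}[column sep=huge]
(X \pto Y) \ar[r, "\Omega"] \ar[d, "u"'] & (\Omega X \pto \Omega Y) \ar[d, "v"] \\
\prod_{x : X} E(x) \ar[r, "\sigma \mapsto \sigma(\pt)"'] & E(\pt).
\end{tikzcd} \]
\end{prop}

\begin{proof}
Distributing $\prod$ over $\sum$ and then using path induction gives
\[ \prod_{x : X} E(x) \ \simeq \sum_{F : X \to Y} \prod_{x : X} \big( (x = \pt) \to (F(x) = \pt) \big) \ \simeq \sum_{F : X \to Y} (F(\pt) = \pt). \]
This composite sends $u(F)$ to $(F, \refl \ct F_\pt)$, which is $F$.
Hence $u$ is an equivalence.

For $v$, consider the type of quadruples
\[ y : Y, \qquad r : y = \pt, \qquad h : \Omega X \to (y = \pt), \qquad t : h(\refl) = r. \]
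The pair $(y,r)$ ranges over a contractible type, so $f \mapsto (\pt, \refl, f, f_\pt)$ is an equivalence from $\Omega X \pto \Omega Y$ to the type of quadruples.
For fixed $y$ and $h$, the pair $(r,t)$ also ranges over a contractible type, so forgetting it is an equivalence from the type of quadruples to $E(\pt)$.
The composite is $v$.

Finally, for any $(y,h) : E(\pt)$ and $r : y = \pt$, induction on $r$ gives $(y,h) = (\pt,\ p \mapsto r\inv \ct h(p))$.
Taking $(y,h) :\equiv u(F)(\pt)$ and $r :\equiv F_\pt$, we get $u(F)(\pt) = v(\Omega F)$.
\end{proof}

\begin{cor}\label{cor:loop-equiv}
Let $X$ and $Y$ be pointed types.
If $X$ is simply connected and $\Omega X \pto \Omega Y$ is a set, then $\Omega : (X \pto Y) \to (\Omega X \pto \Omega Y)$ is an equivalence.
\end{cor}

\begin{proof}
The type $E(\pt)$ is a set, so the bottom map of the square is an equivalence by Lemma~\ref{lem:cover}.
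\end{proof}

\begin{rmk}\label{rmk:unpointed}
The equivalence $v$ does not use the path $f_\pt$.
Hence two pointed maps $\Omega X \pto \Omega Y$ are equal as soon as their underlying functions are.
This is a case of an observation of Cavallo; see~\cite[Lemma~2.7]{BCFR}.
\end{rmk}

\begin{rmk}
Proposition~\ref{prop:sections} is the higher form of a familiar fact about groups.
A group $G$ acts on the unit-preserving functions $f : G \to H$ by $f^g(p) = f(g)\inv f(gp)$, and the homomorphisms are the fixed points.
Corollary~\ref{cor:loop-equiv} says that a connected higher group acting on a set fixes every element.
\end{rmk}

\section{Central types}\label{sec:central}

We show that the pointed self-maps of a central type form a set, and that for simply connected types this property implies centrality.
The first direction is known; compare~\cite[Propositions~3.6 and~3.14]{BCFR}.

For a central type $A$ and $a : A$, let $s_a :\equiv \ev_{\id}\inv(a)$.
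This is a map $A \to A$ with $s_a(\pt) = a$.
It is merely equal to the identity, so it is an equivalence.

\begin{prop}\label{prop:central-set}
Let $A$ be central.
Then $A$ is connected, $\ev_g : \comp{(A \to A)}{g} \to A$ is an equivalence for every $g : A \to A$, and $A \pto A$ is a set.
\end{prop}

\begin{proof}
The type $A$ is equivalent to a path component, so it is connected.
Given $g$, the equivalences $e_a :\equiv s_{g(a)} \circ s_a\inv$ satisfy $e_a(a) = g(a)$.
Thus $\Phi(h) :\equiv (a \mapsto e_a(h(a)))$ is a self-equivalence of $A \to A$ which takes $\id$ to $g$.
It restricts to an equivalence between their components, and $\ev_g \circ \Phi = e_\pt \circ \ev_{\id}$.
So $\ev_g$ is an equivalence.

Since this is a proposition, $\ev_c$ is an equivalence for every $c : \Trunc{A \to A}_0$.
Now $A \pto A$ is the sum over all $c$ of the fibre of $\ev_c$ over $\pt$.
These fibres are contractible, so $A \pto A$ is equivalent to the set $\Trunc{A \to A}_0$.
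\end{proof}

\begin{prop}\label{prop:criterion}
Let $B$ be a pointed, simply connected type such that $B \pto B$ is a set.
Then $B$ is central.
\end{prop}

\begin{proof}
As $B$ is connected, it suffices to show that the fibre of $\ev_{\id}$ over $\pt$, namely
\[ \sum_{g : \comp{(B \to B)}{\id}} (g(\pt) = \pt), \]
is contractible.
It is a sum of connected types over a connected type, so it is connected.
It is a subtype of $B \pto B$, so it is a set.
A connected set is contractible.
\end{proof}

\section{Bands and deloopings}\label{sec:bands}

The main theorem and its corollary are proved in Section~\ref{ss:main}.
The formulas are derived from them in Section~\ref{ss:formulas}.
Throughout, $A : \U$ is a central type.

\subsection{Delooping a central type}\label{ss:main}

We write $X_p$ for the element of $B :\equiv \BAut(A)$ given by a type $X$ and a \textbf{band} $p : \Trunc{A \simeq X}_0$.
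The base point is $A_{\id}$.
By univalence and the description of paths in a $\Sigma$-type, sending a path $\ell$ to its transport map $\ell_* : X \simeq Y$ gives an equivalence
\begin{equation}\label{eq:paths}
(X_p = Y_q) \ \simeq\ \comp{(X \simeq Y)}{q \circ p\inv}.
\end{equation}
The right side is small and merely inhabited.
So $B$ is locally small and connected.
It is therefore the image of its base point, and is equivalent to a type in $\U$.
We tacitly use this small copy when we regard $B$ as an element of the type of deloopings.

\begin{thm}\label{thm:main}
Let $A$ be a central type and let $B :\equiv \BAut(A)$.
\begin{enumerate}
\item $B$ is a delooping of $A$, and the type of deloopings of $A$ is contractible.
\item Looping gives an equivalence $(B \pto B) \simeq (A \pto A)$, and both types are sets.
\item $B$ is central.
\end{enumerate}
\end{thm}

\begin{proof}
By~\eqref{eq:paths}, $\Omega B$ is equivalent to $\comp{(A \simeq A)}{\id}$, which is the same as $\comp{(A \to A)}{\id}$.
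So centrality says that
\[ \psi : \Omega B \pto A, \qquad \psi(\ell) :\equiv \ell_*(\pt), \]
is a pointed equivalence, and $(B, \psi)$ is a delooping.

Let $(C, \phi)$ be any delooping of $A$.
By Proposition~\ref{prop:central-set}, $A$ is connected and $A \pto A$ is a set.
Hence $C$ is simply connected and $\Omega C \pto \Omega B$ is a set.
By Corollary~\ref{cor:loop-equiv}, the map
\begin{equation}\label{eq:loop}
F \longmapsto \psi \circ \Omega F \circ \phi\inv \ : \ (C \pto B) \longrightarrow (A \pto A)
\end{equation}
is an equivalence.
The preimage $F$ of the identity satisfies $\psi \circ \Omega F = \phi$ as pointed maps.
So $\Omega F$ is an equivalence, and since $C$ and $B$ are connected, $F$ is too.
By univalence, $F$ and this equation give a path $(C,\phi) = (B,\psi)$.
This proves (1).

Part (2) is~\eqref{eq:loop} with $(C,\phi) :\equiv (B,\psi)$.
Part (3) follows from (2) and Proposition~\ref{prop:criterion}.
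\end{proof}

An \textbf{infinite delooping} of $A$ is a sequence $(B_n)_{n : \mathbb{N}}$ of pointed, connected types with pointed equivalences $B_0 \simeq_* A$ and $\Omega B_{n+1} \simeq_* B_n$.
Given one, an infinite delooping of $f : A \pto A$ is a sequence of pointed maps $f_n : B_n \pto B_n$ with paths $f_0 = f$ and $\Omega f_{n+1} = f_n$, where we use these equivalences to compare the two sides.

\begin{cor}\label{cor:infinite}
The type of infinite deloopings of a central type $A$ is contractible, and so is the type of infinite deloopings of any pointed map $A \pto A$.
\end{cor}

\begin{proof}
Let $\mathcal{Z}$ be the type of central pointed types in $\U$, and note that centrality is a proposition.
By Theorem~\ref{thm:main}(1) and (3), the type $\sum_{C : \mathcal{Z}} (\Omega C \simeq_* D)$ is contractible for each $D : \mathcal{Z}$.
Its centre defines a function $\beta : \mathcal{Z} \to \mathcal{Z}$ with $(\Omega C \simeq_* D) \simeq (C = \beta(D))$.
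In an infinite delooping of $A$ every $B_n$ is central, by induction.
So the type of infinite deloopings is equivalent to
\[ \sum_{B_\bullet : \mathbb{N} \to \mathcal{Z}} (B_0 = A) \times \prod_{n : \mathbb{N}} \big( B_{n+1} = \beta(B_n) \big), \]
which is contractible by the universal property of $\mathbb{N}$~\cite[Section~5.4]{HoTT}.

By Theorem~\ref{thm:main}(1) and (2), each map $\Omega : (B_{n+1} \pto B_{n+1}) \to (B_n \pto B_n)$ is a bijection of sets.
So exactly one sequence $(f_n)$ satisfies the required equations, and these equations are propositions.
\end{proof}

\subsection{Formulas for maps and tensor products}\label{ss:formulas}

The \textbf{inversion map} of $A$ is $\iota(a) :\equiv s_a\inv(\pt)$.
Under $\ev_{\id}$ it corresponds to $e \mapsto e\inv$ on $\comp{(A \simeq A)}{\id}$.
Hence $\iota$ is a pointed involution, and $\iota(\psi(\ell)) = \ell_*\inv(\pt)$ for $\ell : \Omega B$.

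\begin{defn}
For $g : A \pto A$ and $X_p, Y_q : B$, let
\[ M_g(X_p, Y_q) :\equiv \comp{(X \to Y)}{q \circ g \circ p\inv}. \]
The bands on these types form a family of sets over the simply connected type $B \times B$.
By Lemma~\ref{lem:cover} and Proposition~\ref{prop:central-set}, this family has a unique section with value $\trunc{\ev_g\inv}_0$ at $(\pt,\pt)$.
The section makes $M_g$ a map $B \times B \to B$, and we point it by the path $M_g(\pt,\pt) = \pt$ corresponding to $\ev_g$ under~\eqref{eq:paths}.
For $f : A \pto A$, define
\[ \mathrm{B}f(X_p) :\equiv M_{f \circ \iota}(X_p, \pt) \qquad \text{and} \qquad X_p \otimes Y_q :\equiv M_\iota(X_p, Y_q). \]
\end{defn}

The pointed map $\mathrm{B}f$ is that of~\cite[Definition~4.7]{BCFR}.
The tensor product is defined in~\cite[Definition~4.17]{BCFR} as $(X_p^* = Y_q)$, where $X_p^* :\equiv X_{p \circ \iota}$, and~\eqref{eq:paths} identifies this type with $M_\iota(X_p, Y_q)$.
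At $(\pt,\pt)$, the band used there is the inverse of $h \mapsto h(\iota(\pt))$.
Since $\iota$ is pointed, it agrees with ours at that point, and hence everywhere.

\begin{prop}\label{prop:Bf}
For every $f : A \pto A$, the unique delooping of $f$ is $\mathrm{B}f$.
\end{prop}

\begin{proof}
Let $g :\equiv f \circ \iota$ and $\ell : \Omega B$.
Transport along $\ell$ in the family $X_p \mapsto \comp{(X \to A)}{g \circ p\inv}$ is precomposition with $\ell_*\inv$.
So transport along the loop $\Omega(\mathrm{B}f)(\ell)$ applies $\ev_g\inv$, then this precomposition, and then $\ev_g$.
As $g$ is pointed, its effect on $\pt : A$ is
\[ \pt \ \longmapsto\ g \ \longmapsto\ g \circ \ell_*\inv \ \longmapsto\ g(\ell_*\inv(\pt)) = f(\iota(\iota(\psi(\ell)))) = f(\psi(\ell)). \]
Thus $\Omega(\mathrm{B}f)$ and $\psi\inv \circ f \circ \psi$ have equal underlying functions.
By Remark~\ref{rmk:unpointed} they are equal as pointed maps.
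Uniqueness is Theorem~\ref{thm:main}(2).
\end{proof}

A (coherent) \textbf{H-space structure} on $B$ consists of a map $\mu : B \to (B \to B)$, unit laws $\mu(\pt) = \id$ and $\prod_x \mu(x)(\pt) = x$, and an identification of the two resulting paths $\mu(\pt)(\pt) = \pt$.
These are exactly the data of a pointed section of the evaluation map $(B \to B, \id) \pto B$.

\begin{prop}\label{prop:tensor}
The type of H-space structures on $B$ is contractible.
The multiplication of the unique structure is $\otimes$, and it is commutative.
\end{prop}

\begin{proof}
Since $B$ is connected, any $\mu$ with $\mu(\pt) = \id$ lands in $\comp{(B \to B)}{\id}$.
So H-space structures are pointed sections of $\ev_{\id}$, which is a pointed equivalence by Theorem~\ref{thm:main}(3).
They therefore form a contractible type, and the multiplication is $\ev_{\id}\inv$.
In the same way, any operation with two unit laws, coherent or not, is a section of $\ev_{\id}$ and so equals $\ev_{\id}\inv$.
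It remains to give unit laws for $\otimes$, as this then applies both to $\otimes$ and to its opposite.

We have $X_p \otimes \pt \equiv \mathrm{B}(\id)(X_p) = X_p$ by Proposition~\ref{prop:Bf}.
For $\pt \otimes Y_q = Y_q$, it suffices by~\eqref{eq:paths} that evaluation at $\pt$ is a band-preserving equivalence $\comp{(A \to Y)}{q \circ \iota} \to Y$.
This is a proposition, so we may take $Y_q$ to be $\pt$, where it holds by the definition of the band.
\end{proof}

\section{Examples and non-examples}\label{sec:examples}

We close with a direct use of Proposition~\ref{prop:criterion}, and with examples showing that simple connectivity is needed in both of our observations.

\begin{ex}
The pointed maps from an $(n-1)$-connected type to an $n$-truncated type form a set~\cite[Corollary~5]{Warn}.
So for $n \geq 2$, Proposition~\ref{prop:criterion} shows that an Eilenberg--Mac~Lane space $\mathrm{K}(G,n)$ is central, before any multiplication on it has been defined.
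\end{ex}

\begin{ex}
Corollary~\ref{cor:loop-equiv} fails for the connected types $X \equiv Y \equiv \mathbb{S}^1$, because the set $\mathbb{Z} \pto \mathbb{Z}$ contains functions which are not additive.
Proposition~\ref{prop:criterion} fails for $\mathrm{K}(G,1)$ with $G$ non-abelian, as noted in~\cite[Remark~3.10]{BCFR}.
Its pointed self-maps form the set of endomorphisms of $G$, whereas the fundamental group of $\comp{(\mathrm{K}(G,1) \to \mathrm{K}(G,1))}{\id}$ is only the centre of $G$.
\end{ex}

\end{document}
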